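\documentclass[prl,amsmath,amssymb,twocolumn,10pt]{revtex4}

\begin{document}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[3]{\langle #1|#2|#3\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{{\rm tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Nex}{N_{\rm ex}}

\title{Distinguishing Members of an Arbitrary Bipartite Orthonormal Basis Perfectly Using Local Operations and Classical Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every orthonormal basis of $\C^m\otimes\C^d$, $3\le m\le d$, contains at least $m^c$ members that are perfectly distinguishable by local operations and classical communication (LOCC), where $c>0$ is an absolute constant. We also construct, for every $d$, a basis in which no $m^7$ members are perfectly distinguishable. For two parties this solves, up to the value of the exponent, the problem of Duan, Feng, Ji, and Ying of carrying their bound from unambiguous to exact discrimination. The exact bound is governed by the smaller local dimension, whereas the unambiguous bound is governed by the larger one.
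\end{abstract}

\maketitle

Imagine that a message is stored in a quantum system by preparing one member of a known orthonormal basis. One measurement in that basis reads it back. If the system is divided among distant parties who are limited to local operations and classical communication (LOCC), perfect reading is impossible as soon as one member is entangled \cite{HSSH03}, and sometimes even when none is \cite{BDF99}. One may then ask how large a part of the basis remains usable.

Duan, Feng, Ji, and Ying \cite{DFJY07} answered this question for unambiguous discrimination. With local dimensions $d_1,\ldots,d_K$, every basis has $N=\sum_i(d_i-1)+1$ members that LOCC can identify with some nonzero probability, and $N$ is optimal. Walgate and Scott found the same threshold for generic states \cite{WS08}, and Lovitz and Johnston extended the generic result to parties who share entanglement \cite{LJ22}. Ref.~\cite{DFJY07} gives no estimate of the success probability, and it leaves open the corresponding problem for exact discrimination. To our knowledge, the best exact bound valid for all orthonormal bases has remained two, by the theorem of Walgate \textit{et al.} \cite{WSHV00}. More is known for highly entangled states. At most $d$ maximally entangled states of $d\otimes d$ can be perfectly distinguished \cite{Nat05,HMM06}. Lim \cite{Lim26} recently proved that any $k$ orthogonal ones can be distinguished with two messages when $d\ge k^4\,{\rm polylog}(k)$, and extended this to states whose Schmidt coefficients are comparable. An arbitrary basis need not contain any such state. Its members may be arbitrarily close to product states, with Schmidt coefficients on many different scales.

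In this Letter we treat all bipartite orthonormal bases. Let $\Nex(m,d)$ be the largest $k$ such that every orthonormal basis of $m\otimes d$ has $k$ members that are perfectly distinguishable by LOCC from one copy. Our main result is
\begin{equation}\label{main}
m^c\le \Nex(m,d)<m^7\qquad(3\le m\le d)
\end{equation}
for an absolute constant $c>0$ (Theorems 2 and 3). In particular, $\Nex(3,d)$ is bounded although $N=d+2$. The lower bound rests on a new link between the two kinds of discrimination: orthogonal states are perfectly distinguishable by LOCC whenever each party alone can identify them unambiguously with sufficiently high probability (Theorem 1).

An LOCC protocol is a tree of local measurements, each with finitely many outcomes. As in Ref.~\cite{CLM14}, the number of rounds need not be bounded in advance. A protocol distinguishes a set \textit{perfectly} if, on each member, it halts with probability one and gives the correct answer. State vectors need not be normalized. For a set of $k\ge2$ states, $X\lesssim Y$ means $X\le k^{O(1)}Y$ with an absolute exponent.

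We begin with a class of states in which each party holds a long vector, or flag, that almost reveals the label.

{Definition 1 (flagged families):} A \textit{flagged family} consists of $k$ pairwise orthogonal vectors
$$\psi_j=a_j\otimes b_j+\varphi_j,\qquad \varphi_j\in R_A\otimes R_B,$$
where $R_A$ and $R_B$ are nonzero local subspaces of dimension at most $2k^2$. Let $u_j$ and $v_j$ be the projections of $a_j$ and $b_j$ onto $R_A$ and $R_B$. For $i\ne j$ put $x_{ij}=\ip{a_i}{a_j}$ and $y_{ij}=\ip{b_i}{b_j}$. The family is \textit{bounded} if all of
\begin{equation}\label{data}
|x_{ij}|,\quad |y_{ij}|,\quad \|u_j\|,\quad \|v_j\|,\quad \|\varphi_j\|
\end{equation}
are $\lesssim1$. It has \textit{reserve} $(F,G)$ if they are all at most $1$, while $\|a_j\|^2\ge F$ and $\|b_j\|^2\ge G$ for every $j$.

Multiplying all $a_j$ and $\varphi_j$ by the same positive number does not change the physical states, and the same holds for $b_j$ and $\varphi_j$. After such a rescaling, a bounded family has reserve $(F,G)$ with $F\gtrsim\min_j\|a_j\|^2$ and $G\gtrsim\min_j\|b_j\|^2$. We say that a family \textit{can be led to} families of some kind if there is a protocol with $k^{O(1)}$ rounds, every outcome of which either identifies the state or leaves a family of that kind.

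It is convenient to describe measurements by Gram matrices. Map $\C^k\oplus R_A$ into Alice's space by $\ket j\mapsto a_j$ and by inclusion on $R_A$. Call this map $J$, and let $\Gamma=J^\dagger J$. Any decomposition $\Gamma=\sum_s\Gamma_s$ into positive semidefinite pieces is realized by a measurement, with Kraus operators defined on the range of $J$ by $K_sJ=\Gamma_s^{1/2}$.

Write $[p,u,x]$ for a Hermitian matrix whose $R_A$ block is $pI$ with $p>0$, whose mixed block has columns $u_j$, and whose $\C^k$ block has off-diagonal entries $x_{ij}$. The remaining $k$ entries are its \textit{diagonal}. The outcome belonging to such a piece has data $x_{ij}$, $u_j/\sqrt p$, and $\sqrt p\,\varphi_j$. It leaves the states orthogonal exactly when $x_{ij}y_{ij}=-\gamma_{ij}$ for all $i\ne j$, where
\begin{equation}\label{orth}
\gamma_{ij}=\ip{u_i\otimes v_i}{\varphi_j}+\ip{\varphi_i}{u_j\otimes v_j}+p\ip{\varphi_i}{\varphi_j}.
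\end{equation}
This condition is real linear in the piece. We shall use the following three facts, and their analogues for Bob.

(i) The matrix $[p,u,x]$ is positive semidefinite if its diagonal entries are at least $2k\max_{i,j}(|x_{ij}|,\|u_j\|^2/p)$, because the Schur complement is then diagonally dominant. Unless stated otherwise, the pieces of a decomposition share the diagonal equally.

(ii) A piece proportional to $\op jj$ identifies $\psi_j$. Hence any surplus on the diagonal can be split off.

(iii) If $x_{ij}=0$, Bob can \textit{reset} $y_{ij}$ to $y_{ij}-\Delta$, at a cost of $|\Delta|$ in two diagonal entries, as long as his matrix stays positive. He splits off the piece $\left(\begin{smallmatrix}|\Delta|&\Delta\\ \bar\Delta&|\Delta|\end{smallmatrix}\right)$ supported on $\ket i,\ket j$. In that outcome only two product states survive, and Alice separates them because $a_i\perp a_j$. In the other outcome the states remain orthogonal. Alice can likewise reset $x_{ij}$ if $y_{ij}=0$. Thus whenever $\gamma_{ij}=0$, the parties can reset $(x_{ij},y_{ij})$ to $(0,1)$.

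Pieces supported on one or two labels also appear in Ref.~\cite{Lim26}. The difficulty here is that $y_{ij}$ may be arbitrarily small, so that a slight change of $\gamma_{ij}$ forces a huge change of $x_{ij}$. The next two lemmas remove this obstacle at a polynomial cost.

Say that $\lambda\in[1,2]^k$ \textit{separates} two complex numbers $P,Q$ attached to the pair $i<j$ if
$$\big|\lambda_i|P|-\lambda_j|Q|\big|\ge\max(|P|,|Q|)/(4k^2).$$
A uniformly random $\lambda$ fails with probability at most $1/(2k^2)$. So any two such requirements per pair can be met simultaneously.

{Lemma 1:} Consider a bounded flagged family with $\|u_j\|,\|\varphi_j\|\le1$, $\|a_j\|^2\ge F$, and $\|b_j\|^2\ge G$. Let $\alpha\in R_A$ be a unit vector, let $1\le T\lesssim1$, and let $\lambda$ separate $\ip{\alpha\otimes v_i}{\varphi_j}$ and $\ip{\alpha\otimes v_j}{\varphi_i}$ for every pair. If $F$ and $G$ exceed a suitable power of $k$, the family can be led to bounded families with $\|a_j\|^2\gtrsim F$, $\|b_j\|^2\gtrsim G$, and
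$$\|u_j-Te^{i\theta}\lambda_j\alpha\|\le3\quad\mbox{for all }j,$$
for some phase $\theta$. The $v_j$ are unchanged, and the $\varphi_j$ are multiplied by a common factor in $(0,1]$.

{Proof:} For $t\in\C$ let $u_j(t)=u_j+t\lambda_j\alpha$. For a pair $e=(i,j)$, Eq.~(\ref{orth}) with $p=1$ becomes $\gamma_e(t)=\gamma_e(0)+\ell_e(t)$, where
$$\ell_e(t)=\bar t\lambda_i\ip{\alpha\otimes v_i}{\varphi_j}+t\lambda_j\ip{\varphi_i}{\alpha\otimes v_j}.$$
By separation, either $\ell_e=0$, or $\ell_e$ is an invertible real linear map with condition number at most $\kappa=16k^2$. In the second case $\gamma_e(t)=\ell_e(t-t_e)$ for a unique $t_e$, and if $t_e\ne0$ then
\begin{equation}\label{ratio}
|\gamma_e(t)|\le\kappa\,(1+|t|/|t_e|)\,|\gamma_e(0)|.
\end{equation}

Starting from $t=0$, Alice visits the distinct zeros with $|t_e|\le1$ in order of nondecreasing modulus. On arrival at $t_e$ the parties reset $(x_e,y_e)$ to $(0,1)$. Pairs with $t_e=0$ are reset at the start. At any stage define $x_e(t)=x_e(0)$ if $\ell_e=0$, $x_e(t)=-\gamma_e(t)$ if $e$ has been reset, and $x_e(t)=x_e(0)\gamma_e(t)/\gamma_e(0)$ otherwise. Then $\Gamma(t)=[1,u(t),x(t)]$ satisfies the orthogonality condition for all $t$.

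Let $t$ be the current point and $t'$ the next one. Every unvisited zero has modulus at least $|t'|\ge|t|$, so Eq.~(\ref{ratio}) gives $|x_e(t)|,|x_e(t')|\lesssim1$ for all $e$. Choose $p\in(0,1)$ with $(1-p)|t-t'|=T\sqrt p$. Alice splits $\Gamma(t)$ into $(1-p)\Gamma(t')$ and a remainder. In the first outcome she rescales by $1/(1-p)$, which only increases her diagonal, and continues. In the second outcome she stops. Its data are $x(t)-(1-p)x(t')$, $\sqrt p\,\varphi_j$, and
$$\sqrt p\,u_j(t)+T\frac{t-t'}{|t-t'|}\lambda_j\alpha .$$
These have the required form, since $\|u_j(t)\|\le3$.

When no zero in the unit disk is left, Alice splits $\Gamma(t)$ into $\frac12\Gamma(t+T)$ and $\frac12\Gamma(t-T)$, rescales by $2$, and stops. By Eq.~(\ref{ratio}) these outcomes also have the required form.

There are at most $k^2$ stopping outcomes. Give each of them diagonal entries at least $F/(2k^2)$. The resets cost $k^{O(1)}$ in total, so enough diagonal is available, and all pieces are positive by (i). \hfill$\square$

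{Lemma 2:} If $F$ and $G$ exceed a suitable power of $k$, a flagged family with reserve $(F,G)$ can be led to bounded families with the same $R_A,R_B$, with $\|a_j\|^2\gtrsim F$, $\|b_j\|^2\gtrsim G$, $\|u_j\|,\|v_j\|\ge1\ge\|\varphi_j\|$, and with
\begin{equation}\label{free}
y_{ij}\ne0,\qquad \|\varphi_i\|+\|\varphi_j\|\lesssim|y_{ij}|\qquad(i\ne j).
\end{equation}

{Proof:} A random unit vector in dimension $r$ has squared overlap less than $\delta$ with a given unit vector with probability at most $r\delta$. Use this to choose a unit $\alpha\in R_A$ that has overlap $\gtrsim1$ with a leading Schmidt vector of each nonzero $\varphi_j$. Use it again to choose a unit $\beta\in R_B$ such that $c_j=\ip{\alpha\otimes\beta}{\varphi_j}$ satisfies $|c_j|\gtrsim\|\varphi_j\|$ for all $j$.

Apply Lemma 1 on Bob's side with $\beta$, $T$, and separating weights $\mu$. Then apply it on Alice's side with $\alpha$, $T$, and weights $\lambda$ that also separate $\mu_ic_j$ and $\mu_jc_i$. In each resulting family, $u_j\otimes v_j$ is within $21T$ of $T^2e^{i\vartheta}\lambda_j\mu_j\,\alpha\otimes\beta$ for a common $\vartheta$. With $c_j$ and $\varphi_j$ now referring to that family,
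$$|\gamma_{ij}|\ge\frac{T^2}{4k^2}\max(|c_i|,|c_j|)-22T(\|\varphi_i\|+\|\varphi_j\|).$$
If $T\ge4$ is a large enough power of $k$, then $\|u_j\|,\|v_j\|\ge1$ and $|x_{ij}y_{ij}|\ge\|\varphi_i\|+\|\varphi_j\|$. As $|x_{ij}|\lesssim1$, this proves Eq.~(\ref{free}) unless $\varphi_i=\varphi_j=0$. For those pairs $\gamma_{ij}=0$, and we reset them to $(0,1)$. \hfill$\square$

So far the reserve has only been spent. The key step is that one party can increase it by a large factor, at a fixed polynomial cost to the other.

{Lemma 3:} There is a number $M=k^{O(1)}$, $M\ge 4k$, with the following property. Let $0<\eta\le1/M$, $F\ge M/\eta$, and $G\ge M$. A flagged family with $\dim R_A=\dim R_B=1$ and reserve $(F,G)$ can be led to such families with reserve $(F/(M\eta),\,G/M)$.

{Proof:} No implicit bound below depends on $\eta$, and $M$ is chosen larger than all of them. First apply Lemma 2. Now $u_j$, $v_j$, and $\varphi_j=c_j$ are scalars. Put $z_j=u_jv_j+c_j/2$, so that $1/2\le|z_j|\lesssim1$. For $p>0$ and $h\in\C^k$, let $\Gamma(p,h)=[p,u',x']$ with
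$$u'_j=\frac{h_j-pc_j/2}{v_j},\qquad x'_{ij}=-\frac{\bar h_ic_j+\bar c_ih_j}{y_{ij}}.$$
This matrix is real linear in $(p,h)$ and satisfies the orthogonality condition. Alice's present matrix is $\Gamma(1,z)$. She splits it into the $k$ pieces $\Gamma(1/k,z_l\ket l)$, which are positive by (i) and Eq.~(\ref{free}). Consider outcome $l$, keeping the same coordinates. In it, $x_{ij}=0$ whenever $i,j\ne l$.

Define $\omega_l=(z_l/\eta-c_l/2)/v_l$, and for $j\ne l$,
$$w_j=\frac{\bar\omega_ly_{lj}+\bar c_lv_j}{\bar\omega_l\bar v_l+\bar c_l},\qquad \omega_j=-\frac{c_j}{w_j}.$$
We have $1/\eta\lesssim|\omega_l|\lesssim1/\eta$ and $|c_lv_j|\lesssim|y_{lj}|$. Since $\eta\le1/M$, the modulus of $w_j$ is within a factor $3$ of $|y_{lj}/v_l|$. Hence $w_j\ne0$, and Eq.~(\ref{free}) gives $|w_j|,|\omega_j|\lesssim1$ for $j\ne l$. Bob resets
$$y_{ij}=\bar v_iw_j+\bar w_iv_j-\bar w_iw_j\qquad(i,j\ne l).$$

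Let $\Omega=[\eta,(\eta\omega_j),(\eta\bar\omega_i\omega_j)]$, with diagonal entries $\eta|\omega_j|^2\lesssim1/\eta$. This matrix is positive of rank one. Its orthogonality condition is
$$\bar\omega_i\omega_jy_{ij}+\bar\omega_i\bar v_ic_j+\bar c_i\omega_jv_j+\bar c_ic_j=0.$$
For $i,j\ne l$ this follows from $c_j=-\omega_jw_j$ and the new value of $y_{ij}$. For $i=l$ the left side equals $(\bar\omega_l\bar v_l+\bar c_l)(\omega_jw_j+c_j)=0$. Alice now measures according to
$$\Gamma(1/k,z_l\ket l)=\Omega+\Gamma(1/k-2\eta,0)+\Gamma'.$$
The last two pieces share the diagonal left by $\Omega$, which is $\gtrsim F$.

After outcome $\Omega$, Alice's support is one dimensional, so Bob holds orthogonal states and identifies the label. After the second outcome all $x_{ij}$ vanish. Bob resets every $y_{ij}$ to $\bar v_iv_j$ and splits off his surplus diagonal. His matrix then has rank one, and Alice identifies the label.

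The third piece $\Gamma'=[\eta,u',x']$ satisfies the orthogonality condition by linearity. Its entries are $u'_l=-\eta c_l/(2v_l)$ and
$$u'_j=-\eta(\omega_j+c_j/v_j),\qquad x'_{ij}=-\eta\bar\omega_i\omega_j\quad(i,j\ne l).$$
All of these have modulus $\lesssim\eta$. Equations (\ref{orth}) and (\ref{free}) then give
$$|x'_{lj}|\lesssim\eta\,(|c_l|+|c_j|)/|y_{lj}|\lesssim\eta.$$
So $\Gamma'$ is positive by (i). In its outcome the quantities $|x_{ij}|$, $\|u_j\|^2$, and $\|\varphi_j\|^2$ are all $\lesssim\eta$, while $\|a_j\|^2\gtrsim F$. Rescaling gives Alice reserve $\gtrsim F/\eta$ and Bob reserve $\gtrsim G$. \hfill$\square$

We can now connect unambiguous and perfect discrimination.

{Definition 2 (informed parties):} Alice is \textit{$\epsilon$-informed} about nonzero vectors $\psi_1,\ldots,\psi_k$ if she has a POVM $\{E_0,\ldots,E_k\}$ such that $(E_i\otimes I)\psi_j=0$ for $i\notin\{0,j\}$ and $\braket{\psi_j}{E_0\otimes I}{\psi_j}\le\epsilon\|\psi_j\|^2$. The definition for Bob is the same.

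{Theorem 1:} There is an absolute constant $C_1$ such that $k$ orthogonal bipartite pure states are perfectly distinguishable by LOCC whenever both parties are $k^{-C_1}$-informed about them.

{Proof:} Let $\epsilon=k^{-C_1}$ and normalize the states. We first produce a flagged family. Alice applies the isometry $\bigoplus_iE_i^{1/2}$ into $P_0\oplus\cdots\oplus P_k$, and Bob applies his into $Q_0\oplus\cdots\oplus Q_k$. Now $\psi_j$ has four components, lying in $(P_0\oplus P_j)\otimes(Q_0\oplus Q_j)$. The one in $P_j\otimes Q_j$ has squared norm at least $1-2\epsilon$, and each of the others has squared norm at most $\epsilon$. Only the components in $P_0\otimes Q_0$ enter the inner products of different states.

Every complex square matrix has constant diagonal in some orthonormal basis \cite{Fil69}, a fact that also underlies Ref.~\cite{WSHV00}. Apply it to $\sigma+i\sigma'$, where $\sigma$ and $\sigma'$ are the reduced operators on $P_j$ of the two components of $\psi_j$ that involve $P_j$. For each $j\ge1$ Alice draws a uniformly random vector $e_j$ from this basis. The operators $I_{P_0}\oplus\sum_j\sqrt{\dim P_j}\,\op{j}{e_j}$, multiplied by the square roots of their probabilities, form a measurement. Up to a common factor it preserves the norms of all components, and it preserves orthogonality. Bob does the same. After multiplying each state by a scalar,
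$$\psi_j=\ket{j}\ket{j}+\ket j\otimes b'_j+a'_j\otimes\ket j+\chi_j,$$
where $a'_j\in P_0$, $b'_j\in Q_0$, and $\chi_j\in P_0\otimes Q_0$ have squared norms at most $2\epsilon$.

Consider the nonnegative diagonal matrices $D$ on $P_0$ for which $\tr D$, $\braket{a'_j}{D}{a'_j}$, and $\braket{\chi_i}{D\otimes I}{\chi_j}$ have the same values as for $D=I$. They form a polytope defined by at most $k^2+k+1\le2k^2$ real equations, so its vertices have rank at most $2k^2$. Alice writes $I$ as a convex combination of vertices and measures with Kraus operators proportional to $D^{1/2}\oplus I$. Let $R_A$ be the range of $D$. Bob does the same and obtains $R_B$. We now have a flagged family with $a_j=\ket j+a'_j$, $b_j=\ket j+b'_j$, and $\varphi_j=\chi_j-a'_j\otimes b'_j$. Since $\|\varphi_j\|\le3\sqrt\epsilon$, after rescaling both reserves are at least $1/(3\sqrt\epsilon)$.

Next we make $R_A$ one dimensional. Apply Lemma 2, and write $I_{R_A}=\sum_s\pi_s$ with rank-one projectors $\pi_s$. Let the $s$th piece have $R_A$ block $\pi_s$, columns $\pi_su_j$, and entries $x^{(s)}_{ij}=-\gamma^{(s)}_{ij}/y_{ij}$. Here $\gamma^{(s)}$ is given by Eq.~(\ref{orth}) with $p=1$ and with $u_j,\varphi_j$ replaced by $\pi_su_j,(\pi_s\otimes I)\varphi_j$. These pieces add up to Alice's matrix. By Eq.~(\ref{free}), $|x^{(s)}_{ij}|\lesssim1$, so they are positive and their outcomes are bounded families. Rescale, and repeat with the parties exchanged. Both subspaces are then one dimensional, and the reserve has fallen by a factor $k^{O(1)}$. For large $C_1$ it is still at least $(F_0,F_0)$, where $F_0=2M^4$.

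Finally, apply Lemma 3 with $\eta=1/(2M^2)$, and apply it again with the parties exchanged. The reserve changes as
$$(F_0,F_0)\to(2MF_0,F_0/M)\to(2F_0,2F_0).$$
Alice then splits off half of each diagonal entry. This identifies $\psi_j$ with conditional probability $\|a_j\|^2\|b_j\|^2/(2\|\psi_j\|^2)\ge1/3$. Otherwise the reserve is still at least $(F_0,F_0)$, and the cycle is repeated. The protocol never errs, and it runs for more than $t$ cycles with probability at most $(2/3)^t$. \hfill$\square$

It remains to select members of a given basis and to make both parties informed about them. This must be achieved in every branch and without any loss of orthogonality. We need two more lemmas.

{Lemma 4:} Let $\psi_1,\ldots,\psi_n$ have norm at least $1/2$ and Schmidt rank at most $s$. Let $\Pi_j$ project onto the sum of Alice's supports of the $\psi_i$ with $i\ne j$. If $0<\zeta\le1$ and $\|\Pi_j\psi_j\|\le\zeta$ for all $j$, then Alice is $(n+8s)\sqrt\zeta$-informed.

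{Proof:} Let $\sigma_j$ be Alice's reduced operator of $(I-\Pi_j)\psi_j$, and let $S_j$ be its spectral projector for the eigenvalues at least $\zeta$. Since $S_i\le I-\Pi_i$, we have $S_i\psi_j=0$ for $i\ne j$. Therefore
$$\zeta\|S_iS_j\|^2\le\tr(S_i\sigma_j)=\|S_i\Pi_j\psi_j\|^2\le\zeta^2.$$
The operator $\sum_jS_j$ has the same norm as the block matrix $(S_iS_j)$, which is at most $1+n\sqrt\zeta$. Also $\|(I-S_j)\psi_j\|^2\le\zeta^2+s\zeta$. Take $E_j=S_j/(1+n\sqrt\zeta)$. \hfill$\square$

Suppose that a party's space is an orthogonal sum of blocks. A \textit{sketch of size $s$} is a random map $Z=\bigoplus_bZ_b$, where $Z_b$ sends block $b$ to its own copy of $\C^s$, and all entries of the $Z_b$ are independent centered complex Gaussians of variance $1/s$. For a fixed bipartite vector $\psi$, the quantity $\|Z\psi\|^2$ has mean $\|\psi\|^2$ and variance at most $\|\psi\|^4/s$.

The next lemma turns any likely set of sketches into an exact measurement. It plays the role of the corrected random projections of Ref.~\cite{Lim26}. The use of hypercontractivity to match expectations exactly by reweighting random samples follows Hayakawa, Oberhauser, and Lyons \cite{HOL22}.

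{Lemma 5:} Let $\psi_1,\ldots,\psi_k$ be orthogonal, $0<\tau<1$, and $s\ge(30k^2/\tau)^4$. Let $\mathcal G$ be a set of sketches of size $s$ that has probability at least $1/2$. Then the party has a measurement that preserves orthogonality in every outcome and whose Kraus operators are multiples of $DZ$, with $Z\in\mathcal G$ and $D$ a square matrix satisfying $\|D^\dagger D-I\|\le\tau$.

{Proof:} Write $Z^\dagger Z=\frac1s\sum_{t=1}^sX_t$, where $X_t$ comes from the $t$th rows of the $Z_b$. The $X_t$ are independent copies of a positive block-diagonal matrix $X$ with mean $I$. Let $\mathcal A$ be the real space of block-diagonal Hermitian $A$ with $\braket{\psi_i}{A}{\psi_j}=0$ for $i\ne j$. Let $\mathcal K$ be the convex hull of those matrices $\frac1s\sum_tw_tX_t$ that lie in $\mathcal A$ and have $Z\in\mathcal G$ and $|w_t-1|\le\tau$. It suffices to show that $I\in\mathcal K$, since we can let $D$ multiply the $t$th rows by $\sqrt{w_t}$.

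If $I\notin\mathcal K$, some nonzero linear functional $g$ on $\mathcal A$ satisfies $g\ge g(I)$ on $\mathcal K$. Extend $g$ to all block-diagonal Hermitian matrices. These are spanned by the values of $X$, so $\Ex f(X)f'(X)$ is an inner product on functionals. Orthonormalize the constraints defining $\mathcal A$, followed by $g$. This gives $f=(f_1,\ldots,f_q)$ with $q\le k^2$, such that $\mathcal A$ is the common kernel of $f_1,\ldots,f_{q-1}$ and $f_q$ is a positive multiple of $g$ on $\mathcal A$.

A real polynomial $h$ of degree at most two in Gaussian variables satisfies $\Ex h^4\le81(\Ex h^2)^2$ \cite{Jan97}. Hence $\Ex\|f(X)\|^4\le81q^2$. Put
$$\delta=\frac1s\sum_tf(X_t)-f(I),\qquad S=\frac1s\sum_tf(X_t)f(X_t)^{T}.$$
By Markov's inequality, with probability at least $5/8$ we have $\|\delta\|^2\le8q/s$, $\|S-I\|^2\le648q^2/s\le1/4$, and $\sum_t\|f(X_t)\|^4\le648q^2s$. So some $Z\in\mathcal G$ satisfies all three bounds. For this $Z$ set
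$$w_t=1-f(X_t)^TS^{-1}(\delta+\xi e_q),$$
where $e_q$ is the last coordinate vector. For small $\xi>0$ we have $|w_t-1|\le29q\,s^{-1/4}\le\tau$. Moreover, $f(\frac1s\sum_tw_tX_t)=f(I)-\xi e_q$. We have found a point of $\mathcal K$ with $g<g(I)$, a contradiction. \hfill$\square$

These tools give the central result. It applies to incomplete sets as well as to bases.

{Theorem 2:} There is an absolute constant $C_2$ such that, for $m\le d$ and $k\ge2$, any $L\ge k^{C_2}d$ orthogonal pure states of $m\otimes d$ include $k$ that are perfectly distinguishable by LOCC. In particular, $\Nex(m,d)\ge m^c$ with $c=1/(2C_2)$.

{Proof:} Let $\epsilon=k^{-C_1}/5$ and $r=\lceil(30k^2/\epsilon)^4\rceil$. Let $n\ge r$ be a sufficiently large power of $k$, and let $s=n^2$. Choose $C_2$ so that $L\ge100n^{20}d$. We analyze an ideal random process and then implement it by Lemma 5.

Draw a pool $\psi_1,\ldots,\psi_n$ independently and uniformly from the $L$ normalized states. Let $Z$ be a sketch of size $s$ on Bob's space, taken as one block, and put $\psi'_j=(I\otimes Z)\psi_j$. Define $\Pi_j$ for these vectors as in Lemma 4. It has rank at most $ns$ and does not depend on $\psi_j$. As $\Ex\op{\psi_j}{\psi_j}\le I/L$,
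$$\Ex\|\Pi_j\psi'_j\|^2\le\Ex\,\tr(\Pi_j\otimes Z^\dagger Z)/L\le nsd/L.$$
Let $\rho$ be the average of Bob's reduced states over the pool, and let $\rho'=Z\rho Z^\dagger$. Since $\|\Ex\rho\|\le m/L$, the Gaussian fourth-moment formula gives
$$\Ex\,\tr\rho'^2=\Ex\,\tr\rho^2+\frac1s\le\frac1n+\frac mL+\frac1s\le\frac3n.$$
By the Markov and Chebyshev inequalities, with probability at least $0.9$ we have, for all $j$,
\begin{equation}\label{event}
\tfrac12\le\|\psi'_j\|^2\le2,\quad\|\Pi_j\psi'_j\|\le n^{-8},\quad\tr\rho'^2\le\tfrac{100}n.
\end{equation}
By Lemma 4, Alice is then $(1/n)$-informed about the whole pool $\psi'_1,\ldots,\psi'_n$. In particular the $\psi_j$ are distinct, and hence orthogonal.

Fix a pool and a sketch satisfying Eq.~(\ref{event}). Let $V=\bigoplus_{i=0}^nE_i^{1/2}$ be the isometry given by Alice's POVM, and let $Z'$ be a sketch of size $r$ on its $n+1$ blocks. Independently select $k$ distinct indices uniformly from the pool. For each selected $j$, put $\psi''_j=(Z'V\otimes I)\psi'_j$. This vector lies in blocks $0$ and $j$, so its Schmidt rank is at most $2r$. Its norm is below $1/2$ with probability at most $4/r$. The squared norm of its component in block $0$ has mean at most $2/n$. This controls Alice's failure probability when she measures the block.

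For Bob, let $\Pi'_j$ project onto the sum of his supports of the other $k-1$ selected vectors. It has rank at most $2kr$, and it is determined by the other indices, their blocks of $Z'$, and block $0$. Given these, $j$ is uniform on at least $n/2$ indices and $Z'_j$ is still Gaussian. Treating blocks $0$ and $j$ separately, we obtain
$$\Ex\|\Pi'_j\psi''_j\|^2\le\frac2n+2\,\Ex\,\tr(\Pi'_j\rho')\le\frac2n+20\sqrt{\frac{2kr}{n}},$$
where the last step is the Cauchy--Schwarz inequality. Now apply Markov's inequality and Lemma 4 on Bob's side. Since $r$ and $1/\epsilon$ are fixed polynomials in $k$, a large enough power $n$ makes both parties $\epsilon$-informed about the selected $\psi''_j$ with conditional probability at least $0.9$.

Call the process successful if this happens and Eq.~(\ref{event}) holds. By averaging, we can fix the pool and the selected indices so that success has probability at least $3/4$ over $Z$ and $Z'$. The selected $\psi_j$ are our $k$ states. Let $\mathcal G$ be the set of $Z$ for which success has conditional probability at least $1/2$. Then $\mathcal G$ has probability at least $1/2$.

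Bob performs the measurement of Lemma 5 for $\mathcal G$ with $\tau=\epsilon$, and announces his outcome $D_BZ$. Alice applies the corresponding $V$. She then performs the measurement of Lemma 5 for the current orthogonal states and the set of successful $Z'$, and obtains $D_AZ'$. In every branch the states are proportional to $(D_A\otimes D_B)\psi''_j$ and are exactly orthogonal. Each party replaces the conclusive effects $E$ that work for the $\psi''_j$ by $(1-\epsilon)(D^{-1})^\dagger ED^{-1}$, with its own $D$. These effects sum to at most $I$, remain unambiguous, and succeed with probability at least $(1-\epsilon)^3/(1+\epsilon)^2\ge1-5\epsilon$. Theorem 1 completes the protocol.

A basis has $L=md$. If $m^{1/C_2}\ge2$, take $k=\lfloor m^{1/C_2}\rfloor\ge m^c$. Otherwise $m^c<2$, and any two members will do \cite{WSHV00} (one suffices if $m=1$). \hfill$\square$

Remark: The expected number of rounds is $k^{O(1)}$. Stopping after $t$ cycles gives a finite protocol that is unambiguous and fails with probability at most $(2/3)^t$.

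Since $N=m+d-1$, one might hope for an exact bound that grows with $d$ when $m$ is fixed. The following basis rules this out.

{Example 1 (partially swapped product basis):} Identify an $m$-dimensional subspace $R\subseteq\C^d$ with $\C^m$. Let $U$ be the unitary that exchanges the two factors on $\C^m\otimes R$ and is the identity on $\C^m\otimes R^\perp$. Choose a Haar random orthonormal basis $\{b_t\}$ of $\C^d$. For each $t$, choose independently a Haar random orthonormal basis $\{a_{st}\}_s$ of $\C^m$. Write $b_t=\beta_t+b'_t$ with $\beta_t\in R$ and $b'_t\perp R$. The vectors
$$U(a_{st}\otimes b_t)=\beta_t\otimes a_{st}+a_{st}\otimes b'_t$$
form an orthonormal basis of $m\otimes d$. \hfill$\square$

{Theorem 3:} Let $3\le m\le d$. Almost surely, no $m^7$ members of the basis in Example 1 are perfectly distinguishable by LOCC.

{Proof:} We may assume $d\ge m^6$. Any $m^7$ members include $n=m^6-m$ with distinct values of $t$. There are finitely many such subsets, so it suffices to treat one, say $\psi_j=\beta_j\otimes a_j+a_j\otimes b'_j$ for $1\le j\le n$. As $d\ge n+m$, an $m\times n$ corner of a Haar unitary has a density. Thus the unit vectors $a_j$ and the vectors $\beta_j$ have a joint density. Almost surely $a_j$ and $\beta_j$ are linearly independent, and any $m$ of the $a_j$ span $\C^m$.

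We need one more generic property. For an $m\times m$ matrix $B$ and a subspace $\Lambda\subseteq(\C^m)^{\otimes3}$, let $\Sigma(B,\Lambda)$ be the constructible set of $(a,\beta)\in\C^{2m}$ such that
$$a\otimes(\beta\otimes Ba+a\otimes v)\in\Lambda\quad\mbox{for some }v\in\C^m.$$
The pairs $(B,\Lambda)$ for which $\Sigma$ is not Zariski dense form a constructible family of dimension at most $m^2+m^6/4$. This is less than $n'=n-m^3$. Hence the $n'$-tuples of points that lie in a common nondense $\Sigma$ form a set of dimension less than $n'+n'(2m-1)=2mn'$. This set is invariant under rescaling each $a$, so it has probability zero. Almost surely, therefore, every $\Sigma(B,\Lambda)$ containing $n'$ of the points $(a_j,\beta_j)$ is dense.

Following the approach of Walgate and Hardy \cite{WH02}, we examine the measurements that preserve orthogonality. Let $K_B$ be an operator of Bob that does not vanish on $R$, and let $A$ be Hermitian. Suppose that the $\psi_j$ are pairwise orthogonal with respect to both $I\otimes K_B^\dagger K_B$ and $A\otimes K_B^\dagger K_B$. We claim that $A$ is a scalar.

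Embed $K_B(R)$ isometrically in $\C^m$, and let $B\ne0$ be the restriction of $K_B$ to $R$. Then
$$(I\otimes K_B)\psi_j=W_j+a_j\otimes g_j,\quad W_j=\beta_j\otimes Ba_j+a_j\otimes v_j,$$
with $v_j\in K_B(R)$ and $g_j\perp K_B(R)$. Eliminate $\ip{g_i}{g_j}$ from the two orthogonality relations. This shows that the vectors $a_j\otimes W_j$ are pairwise orthogonal for the Hermitian form
$$H=A\otimes I\otimes I-I\otimes A\otimes I.$$
Those on which $H$ is nonzero are linearly independent, so there are at most $m^3$ of them. The others span a subspace $\Lambda$ on which $H$ vanishes identically, and $\Sigma(B,\Lambda)$ is dense. Its fiber over a fixed $a$ is a linear subspace, so for generic $a$ it contains every $\beta$.

Suppose that $A$ is not a scalar, and put
$$Y=\braket{a}{A}{a'}I-\ip{a}{a'}A.$$
There exist $a\perp a'$ with $\braket aA{a'}\ne0$, so $Y$ is invertible for generic $a,a'$. Fix generic $a,a'$, for which also $\ip{Ba}{Ba'}\ne0$. For all $\beta,\beta'$ there are $v,v'$ that put the corresponding vectors in $\Lambda$. Since $H$ vanishes on $\Lambda$ and $\braket aY{a'}=0$,
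\begin{multline*}
\braket{\beta}{Y}{\beta'}\ip{Ba}{Ba'}+\braket{\beta}{Y}{a'}\ip{Ba}{v'}\\
+\braket{a}{Y}{\beta'}\ip{v}{Ba'}=0.
\end{multline*}
Thus $\braket\beta Y{\beta'}=0$ whenever $\braket\beta Y{a'}=\braket aY{\beta'}=0$. So $Y$ maps a hyperplane into a line, which is impossible for an invertible $Y$ when $m\ge3$. This proves the claim.

Now suppose that a perfect protocol exists. At each node the accumulated Kraus operator is a product $K_A\otimes K_B$, which we may take to be nonzero, and it leaves the states orthogonal. Call the node \textit{live} if $K_B$ does not vanish on $R$. All ancestors of a live node are live. By the claim and induction along the path, $K_A^\dagger K_A$ is a scalar at every live node.

At a live terminal node we would therefore have $(I\otimes K_B)\psi_j=0$ for all but one $j$. Since $a_j$ and $\beta_j$ are independent, $K_B$ would annihilate these $a_j$ and hence all of $R$. So no terminal node is live. The terminal effects then all annihilate $\C^m\otimes R$, and their sum is at most $I$. The protocol halts on $\psi_j$ with probability at most $1-\|\beta_j\|^2<1$, a contradiction. \hfill$\square$

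Theorems 2 and 3 together give Eq.~(\ref{main}). The example has two further consequences. First, the hypothesis of Theorem 1 is needed for both parties. Fix $m$ and the $n$ labels above, and let $d\to\infty$. The $b'_j$ become orthonormal in probability, so Bob is $\epsilon$-informed for arbitrarily small $\epsilon$, yet the states are not perfectly distinguishable. Second, the upper bound holds for any number of parties. If one party has dimension $m\ge3$, some orthonormal basis has no $m^7$ perfectly distinguishable members, even when all the other parties act jointly.

To summarize, the number of perfectly distinguishable members that every bipartite orthonormal basis must contain is polynomially related to the smaller local dimension $m\ge3$. Every basis can thus carry $\Omega(\log m)$ bits that LOCC reads with certainty, and some bases carry only $O(\log m)$. Our argument gives a small exponent $c$, which we have not evaluated. The best exponent remains open; for $m=d$ it is at most one \cite{Nat05,HMM06}. We also do not know whether a bounded number of rounds suffices in Theorem 2, or whether its lower bound extends to three or more separated parties.

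\end{document}
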